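\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}
\newtheorem*{coro}{Corollary}
\newtheorem*{ques}{Question}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\overline{\C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Equilibrium states and non-uniform hyperbolicity]{Equilibrium states detect non-uniform hyperbolicity point by point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rivera-Letelier showed that a rational map is semi-hyperbolic exactly when its maximal entropy measure is doubling, and is topologically Collet-Eckmann exactly when this measure satisfies a lower power bound on balls.
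We prove both equivalences at each individual point of the Julia set, for every measure whose Jacobian is Dini continuous and larger than one.
This covers the equilibrium states of all hyperbolic H{\"o}lder potentials.
It follows that doubling can be tested at finitely many points, and that when it fails the measure is singular to every doubling measure.

We also prove the lower power bound at the critical exponent, and extend it, for the maximal entropy measure, to a sharp bound valid for every rational map.
\end{abstract}

\maketitle

\section{Introduction}
Semi-hyperbolicity~\cite{CJY} and the Topological Collet-Eckmann (TCE) condition~\cite{PR} are two ways of saying that a rational map~$f$ expands its Julia set~$J$ in spite of the critical points that~$J$ may contain.
Rivera-Letelier found in~\cite{RL10} that both can be read from the maximal entropy measure~$\rho_f$.
His main theorem, one implication of which is due to Ha{\"\i}ssinsky and Pilgrim~\cite{HP}, is that~$f$ is semi-hyperbolic if and only if~$\rho_f$ is doubling on~$J$.
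He also proved that~$f$ is TCE if and only if $\rho_f(B(x,r)) \ge Cr^\alpha$ on~$J$ for some $C, \alpha > 0$.

Here we show that these equivalences hold one point at a time and for a much larger class of measures, and that the infimum of the possible exponents~$\alpha$ is attained.

Fix a rational map~$f$ of degree $d \ge 2$.
For $x \in J$, $n \ge 0$ and $\delta \in (0,1]$, the \emph{semi-local degree} $\deg_\delta(f^n,x)$ is the degree of~$f^n$ on the component of $f^{-n}(B(f^n(x),\delta))$ that contains~$x$.
We say that~$f$ is \emph{semi-hyperbolic at~$x$} if there are~$\delta$ and~$D$ such that $\deg_\delta(f^n,x) \le D$ for all~$n$.
We say that~$f$ is \emph{TCE at~$x$} if there are~$\delta$ and~$D$ such that this inequality holds for a set of~$n$ of positive lower density.
The map is semi-hyperbolic, or TCE, if the corresponding property holds at all points of~$J$ with uniform constants.

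A finite measure~$\mu$ is \emph{doubling at} a point~$x$ of its support if the ratio $\mu(B(x,2r))/\mu(B(x,r))$ is bounded in~$r$.
It is \emph{doubling on} its support if the bound is independent of~$x$.
We call a Borel probability measure~$\mu$ on~$J$ \emph{admissible} if there is a Dini continuous function $\varphi : J \to (0,+\infty)$ such that
$$ \mu(f(A)) = \int_A e^{\varphi} \, d\mu $$
for every Borel set $A \subset J$ on which~$f$ is injective.
Dini continuity means that the modulus of continuity~$\omega$ of~$\varphi$ satisfies $\int_0^1 \omega(t)\,dt/t < \infty$.
The measure~$\rho_f$ is admissible, with $\varphi = \ln d$.
The equilibrium state of a hyperbolic H{\"o}lder potential is admissible up to a density bounded away from~$0$ and~$\infty$, see~\S\ref{ss:notes}.
Hence Theorems~\ref{t:pointwise} and~\ref{t:endpoint} and the Corollary apply to it as well.

\begin{theoalph}\label{t:pointwise}
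Let~$\mu$ be an admissible measure and let $x \in J$.
\begin{enumerate}
\item[1.] The map~$f$ is semi-hyperbolic at~$x$ if and only if~$\mu$ is doubling at~$x$.
\item[2.] The map~$f$ is TCE at~$x$ if and only if
$$ \limsup_{r \to 0} \frac{\ln \mu(B(x,r))}{\ln r} < \infty. $$
\end{enumerate}
\end{theoalph}

No global assumption is made on~$f$.
In particular, we will see that an admissible measure is never doubling at a recurrent critical point in~$J$.

\begin{coro}
For an admissible measure~$\mu$ the following are equivalent.
\begin{enumerate}
\item[1.] $f$ is semi-hyperbolic.
\item[2.] $\mu$ is doubling on~$J$.
\item[3.] $\mu$ is doubling at each critical point in~$J$ and at each parabolic periodic point.
\item[4.] $\mu$ is doubling at some point whose forward orbit is dense in~$J$.
\item[5.] $\mu$ is doubling at each point of a set of positive $\mu$-measure.
\item[6.] There is a finite measure on~$\CC$, doubling on its support, with respect to which~$\mu$ is not singular.
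\end{enumerate}
\end{coro}

The main theorem of~\cite{RL10} is the equivalence of~1 and~2 for $\mu = \rho_f$.
The definition of admissibility is sharp for this equivalence: it fails if~$\varphi$ is allowed to vanish, and it fails for every concave modulus of continuity that is not Dini (Remark~\ref{r:hypotheses}).

To state the second theorem, write $S_n\varphi = \sum_{j=0}^{n-1} \varphi \circ f^j$ and put
$$ \alpha_\mu := \sup \left\{ \frac{S_n\varphi(p)}{\ln |(f^n)'(p)|} : n \ge 1, \ p \text{ a repelling fixed point of } f^n \right\}. $$

\begin{theoalph}\label{t:endpoint}
Let~$\mu$ be an admissible measure.
Then~$f$ is TCE if and only if $\alpha_\mu < \infty$.
For $\alpha > 0$, there is $C > 0$ such that
$$ \mu(B(x,r)) \ge C r^\alpha \quad \text{for all } x \in J \text{ and } r \in (0,1] $$
if and only if $\alpha \ge \alpha_\mu$.
\end{theoalph}

For $\mu = \rho_f$ we have $\alpha_\mu = \ln d/\chi_{\per}$, where~$\chi_{\per}$ is the infimum of the Lyapunov exponents of repelling cycles.
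In this case it is shown in~\cite[\S3]{RL10} that the bound holds above~$\alpha_\mu$ and fails below it.
The case $\alpha = \alpha_\mu$ is not treated there.

\subsection{Beyond the TCE condition}
For the maximal entropy measure, the bound at the critical exponent is a special case of an estimate that holds for every rational map.
For $n \ge 1$ put
$$ \sigma_n := \sup \left\{ |(f^k)'(p)|^{-1} : k \ge n, \ p \text{ a repelling fixed point of } f^k \right\}. $$

\begin{theoalph}\label{t:multipliers}
There is $C > 0$ such that for all $x \in J$, $n \ge 1$ and $r \ge C \sum_{k \ge n} \sigma_k$ we have $J \subset f^n(B(x,r))$, and hence
$$ \rho_f(B(x,r)) \ge d^{-n}. $$
\end{theoalph}

The statement has content when the series converges.
For a TCE map it gives the exponent $\ln d/\chi_{\per}$.
If the multipliers grow at least like~$k^{1+\beta}$ with $\beta > 0$, it gives $\rho_f(B(x,r)) \ge \exp(-C'r^{-1/\beta})$.
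This is optimal, up to the value of~$C'$, for the parabolic map $z - 1/z$ (Remark~\ref{r:parabolic}).

The non-Dini examples mentioned above are semi-hyperbolic maps with measures that are not doubling.
We have not been able to decide whether the other implication needs the Dini condition.

\begin{ques}
Suppose~$J$ supports a doubling measure whose Jacobian is continuous and larger than~$1$.
Must~$f$ be semi-hyperbolic?
\end{ques}

\subsection{Notes and references}\label{ss:notes}
Let~$\psi$ be a H{\"o}lder potential on~$J$ whose pressure~$P$ satisfies $\sup \psi < P$.
By~\cite{DU,Prz} there is a probability measure with Jacobian~$e^{P-\psi}$, and the equilibrium state of~$\psi$ has a positive continuous density with respect to it.
A potential is \emph{hyperbolic} if $\sup \frac{1}{n} S_n\psi < P$ for some~$n$.
This case reduces to the previous one, because $\frac{1}{n} S_n\psi$ is cohomologous to~$\psi$.
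For a TCE map every H{\"o}lder potential is hyperbolic~\cite{IR}.

Doubling of equilibrium states is classical for uniformly expanding conformal maps~\cite{PW}.
See~\cite{Li} for a counterpart of the main theorem of~\cite{RL10} for interval maps, and~\cite{HP,BHM} for other characterizations of semi-hyperbolicity.
Polynomial growth of multipliers was studied in~\cite{RL02}, where growth like~$k^{5+\varepsilon}$ is shown to imply local connectivity for connected Julia sets of polynomials.

The proof in~\cite{RL10} first obtains the TCE condition from global doubling, and then uses nice couples.
This route is closed when doubling is known at one point only.
We work instead with the number of iterates that a ball needs to cover~$J$.
Part~2 of Lemma~\ref{l:degree} adapts the shrinking and bounded degree distortion arguments of~\cite{Man,CJY,LM}.
Lemma~\ref{l:closing} is a uniform version of the rescaling proof that repelling cycles are dense~\cite{Sch,Bar}.
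Part~1 of the proof of Theorem~\ref{t:endpoint} follows~\cite{RL10}.
The proofs of Theorems~\ref{t:pointwise} and~\ref{t:multipliers} do not use~\cite{PRS}.
Together they give another proof of the theorem of that paper that $\chi_{\per} > 0$ implies the TCE condition.

\section{Preliminaries}
Distances, balls and derivatives refer to the spherical metric of curvature~$1$.
Put $\Lambda := \max |f'| > 1$ and $\D_t := \{ z \in \C : |z| < t \}$, $\D := \D_1$.
For $x \in \CC$ and $r \in (0,1]$ choose a M{\"o}bius map~$\iota_{x,r}$ sending~$\D$ onto $B(x,r)$ and~$0$ to~$x$.
Its derivative on~$\D$ has norm between~$r/2$ and~$2r$, and
$$ \iota_{x,r}(\D_{t/2}) \subset B(x,tr) \subset \iota_{x,r}(\D_t) \quad \text{for } t \in (0,1]. $$
Components of~$f^{-n}(V)$ are called \emph{pull-backs} of~$V$ by~$f^n$.

We use the following classical facts, see~\cite{Mil}.
The set~$J$ is perfect, repelling cycles are dense in it, and only finitely many cycles are non-repelling.
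For each $s > 0$ there is an integer~$m(s) \ge 1$ such that $J \subset f^{m(s)}(B(y,s))$ for all $y \in J$.
We also use that~$\rho_f$ is invariant and has no atoms.

\subsection{Covering time}
For $x \in J$ and $r > 0$ put
$$ N(x,r) := \min \{ n \ge 0 : J \subset f^n(B(x,r)) \}. $$
The inclusion persists for all $n \ge N(x,r)$.
The function $N(x,\cdot)$ is non-increasing and tends to infinity at~$0$.
When~$x$ is fixed we write
$$ B_k := B(x,2^{-k}), \qquad a_k := N(x,2^{-k}) \qquad (k \ge 0). $$

\begin{lemm}\label{l:normal}
The maps $f^n \circ \iota_{x,r}$ with $x \in J$, $r \in (0,1]$ and $0 \le n \le N(x,r)$ form a normal family~$\cF$ on~$\D$.
In particular, there is $L \ge 2$ such that for these $x, r, n$ we have $|(f^n)'| \le L/r$ on $B(x,r/2)$.
\end{lemm}
\begin{proof}
Choose $s > 0$ and three points of~$J$ at mutual distances at least~$3s$, and put $j = m(s)$.
For every $y \in J$ the set~$f^{-j}(y)$ contains three points at mutual distances at least~$s$.
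If $j < n \le N(x,r)$, then~$f^{n-1}$ omits a point of~$J$ on $B(x,r)$, so~$f^{n-1-j}$ omits three such points.
By Montel's theorem the maps $f^{n-1-j} \circ \iota_{x,r}$ form a normal family, and so do their compositions with~$f^{j+1}$.
The maps with $n \le j$ have uniformly bounded derivatives.
The last assertion follows from Marty's criterion.
\end{proof}

Given an integer $M \ge 0$, a triple $(x,r,n)$ with $x \in J$, $r \in (0,1]$ and $n \ge 0$ is \emph{$M$-good} if
$$ n \le N(x,r) \quad \text{and} \quad N(x,r/2) \le n + M. $$
The corresponding map $g = f^n \circ \iota_{x,r}$ is in~$\cF$ and satisfies $J \subset f^M(g(\D_{1/2}))$.
So for fixed~$M$, \emph{no limit of such maps is constant}.

\subsection{Semi-local degree}
\begin{lemm}\label{l:degree}
\
\begin{enumerate}
\item[1.] For each~$M$ there are~$\delta$ and~$D$ such that $\deg_\delta(f^n,x) \le D$ for every $M$-good triple $(x,r,n)$.
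\item[2.] For each~$\delta$ and~$D$ there is~$M$ such that, for all $x \in J$, $r > 0$ and $n \ge N(x,r)$ with $\deg_\delta(f^n,x) \le D$, we have $N(x,r/2) \le n + M$.
\end{enumerate}
\end{lemm}
\begin{proof}
\partn{1}
Otherwise there are $M$-good triples $(x_i,r_i,n_i)$ with $\deg_{1/i}(f^{n_i},x_i) > i$.
We may assume that $g_i = f^{n_i} \circ \iota_{x_i,r_i}$ converges to a non-constant map~$g$.
Choose $t \in (0,1)$ so that $g \ne g(0)$ on $\overline{\D_t} \setminus \{0\}$.
For large~$i$ the set $g_i(\partial \D_t)$ misses $B(g_i(0),1/i)$, so the pull-back of this ball containing~$x_i$ lies in $\iota_{x_i,r_i}(\D_t)$.
By Hurwitz's theorem, $\deg_{1/i}(f^{n_i},x_i)$ is then at most the local degree of~$g$ at~$0$.
This is a contradiction.

\partn{2}
Decreasing~$\delta$ does not increase degrees, so we assume that all balls of radius~$\delta$ have $\rho_f$-measure at most~$1/2$.
In particular none of them contains~$J$.
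Fix $\eta \in (0,1)$ smaller than the distance between any two distinct critical values of~$f$, and such that sets of diameter at most~$\eta$ have $\rho_f$-measure less than~$1/(2D)$.

We claim that there is $\delta' \in (0,\delta)$ with the following property.
If $y \in J$ and~$\hW$ is a pull-back of $B(y,\delta)$ by~$f^n$ of degree at most~$D$, then each pull-back $W \subset \hW$ of $B(y,\delta')$ has diameter at most~$\eta$.

The domain~$\hW$ has at most~$D$ complementary components.
By the Riemann--Hurwitz formula it contains at most $2D-2$ critical points of~$f^n$.
So $B(y,\delta) \setminus \overline{B(y,\delta')}$ contains a round annulus~$A$ centered at~$y$, whose closure is free of critical values of~$f^n|_{\hW}$ and whose modulus tends to infinity uniformly as $\delta' \to 0$.
Let $U \supset W$ be a pull-back of the open ball centered at~$y$ that is enclosed by~$A$.
The set $\CC \setminus \overline{U}$ consists of at most~$D$ Jordan domains~$Y$.
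Each~$Y$ is the union of a pull-back $A_Y \subset \hW$ of~$A$ and a continuum~$K_Y$.
The annulus~$A_Y$ has modulus at least~$1/D$ times that of~$A$.
Hence, for small~$\delta'$, one of its complementary components, $K_Y$ or $\CC \setminus Y$, has diameter at most~$\eta$.
If $\diam W > \eta$, this must be~$K_Y$ for every~$Y$.
Since the~$K_Y$ cover $\CC \setminus \hW$, we get $\rho_f(\hW) > 1/2$.
But invariance gives $\rho_f(\hW) \le \rho_f(B(y,\delta)) \le 1/2$.
The claim follows.

Now let $\deg_\delta(f^n,x) \le D$ and put $y = f^n(x)$.
Degrees are multiplicative, so the claim applies to the pull-back of $B(y,\delta')$ by~$f^{n-j}$ containing~$f^j(x)$, for each $0 \le j \le n$.
Each of these sets therefore contains at most one critical value of~$f$, and by descending induction on~$j$ they are all simply connected.
Let~$W$ be the one containing~$x$ and put $R := \dist(x,\partial W) \le \eta$.
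Since $f^n(B(x,R)) \subset B(y,\delta')$, we have $N(x,R) > n \ge N(x,r)$, and thus $R < r$.

Let $h : W \to \D$ be conformal with $h(x) = 0$.
Then
$$ \iota_{y,\delta'}^{-1} \circ f^n \circ \iota_{x,R} = b \circ u, \qquad u := h \circ \iota_{x,R}, $$
where~$b$ is a Blaschke product of degree at most~$D$ with $b(0) = 0$.
The map $u : \D \to \D$ is univalent and fixes~$0$, and $|u'(0)| \ge 1/4$ by Koebe's theorem.
Neither the maps~$b$ nor the maps~$u$ with these properties have a constant limit.
So there is $c = c(D) > 0$ such that $b \circ u(\D_{1/4}) \supset \D_c$.
Therefore $f^n(B(x,R/2)) \supset B(y,c\delta')$, and
$$ N(x,r/2) \le N(x,R/2) \le n + m(c\delta'). \qedhere $$
\end{proof}

\subsection{Closing lemma}
\begin{lemm}\label{l:closing}
For each~$M$ and each $t \in (0,1/2]$ there is~$K$ such that, for every $M$-good triple $(x,r,n)$, there are $l > n$ and a repelling fixed point $p \in B(x,tr)$ of~$f^l$ with $|(f^l)'(p)| \le K/r$.
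\end{lemm}
\begin{proof}
By Lemma~\ref{l:normal} we have $|(f^l)'(p)| \le \Lambda^{l-n} L/r$.
So it is enough to find such a point with $l - n$ bounded.
If this is impossible, there are $M$-good triples $(x_i,r_i,n_i)$ for which no~$l$ in $(n_i,n_i+i]$ works.
We may assume that $x_i \to x$, $r_i \to r$, and that $g_i = f^{n_i} \circ \iota_{x_i,r_i}$ converges to a non-constant map~$g$.
If $r > 0$, then the~$n_i$ are bounded, and any repelling periodic point in $B(x,tr/2)$ gives a contradiction.

Suppose $r = 0$, and let~$Q$ be the number of non-repelling periodic points.
Since $g(0) \in J$ and~$J$ is perfect, there are $Q+1$ disjoint disks in~$\D_{t/2}$ that meet~$g^{-1}(J)$.
Choose $j \ge 1$ such that $f^j \circ g$ takes the value~$x$ in each of them.
The maps~$\iota_{x_i,r_i}$ tend uniformly on~$\D$ to the constant~$x$.
By Hurwitz's theorem, for large~$i$ the equation $f^j \circ g_i = \iota_{x_i,r_i}$ has a solution in each of the disks.
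Thus~$f^{n_i+j}$ has $Q+1$ distinct fixed points in $B(x_i,tr_i)$.
One of them is repelling, which is a contradiction for $i \ge j$.
\end{proof}

\subsection{Admissible measures}
From now on~$\mu$ is an admissible measure, and~$\varphi$ and~$\omega$ are as in its definition.
Put $\varepsilon := \min \varphi > 0$, $\Phi := \max \varphi$ and $\mu_n := e^{S_n\varphi}\mu$.
Splitting~$J$ into sets on which~$f^n$ is injective gives, for each Borel set~$A$,
\begin{equation}\label{e:counting}
\mu_n(A) = \int \# \left( A \cap f^{-n}(w) \right) d\mu(w).
\end{equation}

\begin{lemm}\label{l:mass}
There is $C_0 \ge 1$ such that the following hold.
\begin{enumerate}
\item[1.] For all $z \in \CC$ we have $\int \ln \bigl(4/\dist(z,w)\bigr) \, d\mu(w) \le C_0$.
\item[2.] For $x \in J$, $r \in (0,1]$ and $n = N(x,r)$,
$$ \mu_n(B(x,r)) \ge 1 \quad \text{and} \quad \mu_n(B(x,r/2)) \le C_0. $$
\end{enumerate}
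In particular,
\begin{equation}\label{e:rough}
\mu(B(x,r)) \ge e^{-\Phi N(x,r)} \quad \text{and} \quad \mu(B(x,r/2)) \le C_0 e^{-\varepsilon N(x,r)}.
\end{equation}
\end{lemm}
\begin{proof}
\partn{1}
An orbit in~$J$ passes through each critical point at most once.
So the local degree of any iterate at a point of~$J$ is at most $D_0 := d^{2d-2}$.
Fix~$q$ with $D_0 e^{-\varepsilon q} < 1$.
By compactness there is $s > 0$ such that~$f^q$ is at most $D_0$-to-one on $B(y,s)$ for every $y \in J$.
Then~$f^{qj}$ is at most $D_0^j$-to-one on $B(y,s\Lambda^{-qj})$, and by~\eqref{e:counting} the $\mu$-measure of this ball is at most $(D_0 e^{-\varepsilon q})^j$.
Hence there are $C, a > 0$ such that $\mu(B(z,r)) \le Cr^a$ for all~$z$ and~$r$.
This implies part~1.

\partn{2}
The first inequality is immediate from~\eqref{e:counting}.
For the second put $g = f^n \circ \iota_{x,r} \in \cF$.
By Lemma~\ref{l:normal}, the Ahlfors--Shimizu characteristic of~$g$ at radius~$3/4$ is uniformly bounded.
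So Nevanlinna's first main theorem gives a uniform constant~$C$ such that, for $w \ne g(0)$,
$$ \ln(3/2) \cdot \# \left( \D_{1/2} \cap g^{-1}(w) \right) \le C + \ln \bigl( 4/\dist(g(0),w) \bigr). $$
Integrate in~$w$, use~\eqref{e:counting} and part~1, and increase~$C_0$.
\end{proof}

\section{TCE condition}
We prove here part~2 of Theorem~\ref{t:pointwise} and then Theorem~\ref{t:endpoint}.

\begin{proof}[Proof of part~2 of Theorem~\ref{t:pointwise}]
By~\eqref{e:rough}, the upper limit in the statement is finite if and only if $a_k = O(k)$.

Suppose $a_k \le Mk$ for all large~$k$.
Then at least half of the indices $j < k$ satisfy $a_{j+1} - a_j \le 2M$.
For these, $(x,2^{-j},a_j)$ is $2M$-good, so $\deg_\delta(f^{a_j},x) \le D$ with~$\delta$ and~$D$ given by part~1 of Lemma~\ref{l:degree}.
Fix $q \ge 1$ with $2L2^{-q} < \diam J$.
By Lemma~\ref{l:normal}, $f^{a_j}(B_{j+q})$ is too small to contain~$J$, so $a_{j+q} > a_j$ for all~$j$.
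Hence at least $k/(2q)$ integers $n \le Mk$ satisfy $\deg_\delta(f^n,x) \le D$.
Thus~$f$ is TCE at~$x$, with constants depending only on~$M$.

Conversely, suppose that $G = \{ n : \deg_\delta(f^n,x) \le D \}$ has positive lower density, and take~$M$ from part~2 of Lemma~\ref{l:degree}.
Each $n \in G$ with $n \ge a_j$ satisfies $a_{j+1} \le n + M$.
So~$G$ has at most~$M$ elements in each interval $[a_j,a_{j+1})$, and at most $a_0 + Mk$ elements in $[0,a_k)$.
Therefore $a_k = O(k)$.
\end{proof}

By the Main Theorem of~\cite{PRS}, the TCE condition is equivalent to $\chi_{\per} > 0$.
It is also equivalent to the existence of $\delta > 0$ and $\lambda > 1$ such that every pull-back by~$f^n$, $n \ge 1$, of a ball of radius~$\delta$ centered in~$J$ has diameter at most~$\lambda^{-n}$.

\begin{proof}[Proof of Theorem~\ref{t:endpoint}]
Since $\varepsilon \le \varphi \le \Phi$, the number~$\alpha_\mu$ is finite if and only if $\chi_{\per} > 0$.
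This gives the first assertion.

\partn{1}
Suppose the lower bound holds with exponent~$\alpha$, and let~$p$ be a repelling fixed point of~$f^n$.
Let~$h$ be the branch of~$f^{-n}$ fixing~$p$, defined on a small ball~$B$ centered at~$p$.
There is $c > 0$ such that $h^j(B) \supset B(p,c|(f^n)'(p)|^{-j})$ for all~$j$.
By~\eqref{e:counting} and the continuity of~$\varphi$,
$$ \mu(h^j(B)) \le \exp\left( -jS_n\varphi(p) + o(j) \right). $$
Letting $j \to \infty$ gives $S_n\varphi(p) \le \alpha \ln |(f^n)'(p)|$.
So $\alpha \ge \alpha_\mu$.

\partn{2}
It remains to prove the bound when $\alpha = \alpha_\mu < \infty$.
In the rest of the proof, constants do not depend on the point $x \in J$.
Let~$W_n$ be the pull-back of $B(f^n(x),\delta)$ by~$f^n$ that contains~$x$.
Decreasing $\lambda > 1$ and $\delta \in (0,1)$, we may assume that no ball of radius~$\delta$ contains~$J$, and that $\diam W_n \le \eta \lambda^{-n}$ for all~$x$ and $n \ge 0$.
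Here $\eta < 1$ is less than the distance between any two distinct critical values.
Then each~$W_n$ is simply connected, and by the Dini condition
\begin{equation}\label{e:distortion}
|S_n\varphi(y) - S_n\varphi(x)| \le C_1 := \sum_{j \ge 1} \omega(\lambda^{-j}) \quad \text{for } y \in W_n \cap J.
\end{equation}
Moreover $N(x,\lambda^{-n}) \le n + m(\delta)$, so $a_k \le M_0(k+1)$ for a constant~$M_0$.

\partn{3}
We show that there is~$C_2$ such that, for all $k \ge 0$,
\begin{equation}\label{e:birkhoff}
b_k := S_{a_k}\varphi(x) - \alpha k \ln 2 \le C_2.
\end{equation}
Fix an integer $M > \max \{ M_0, \varepsilon^{-1} \alpha \ln 2 \}$.
If $a_{k+1} - a_k > M$, then $b_{k+1} \ge b_k$.
Since $M > M_0$, the inequality $a_{k+1} - a_k > M$ cannot hold for all large~$k$.
So it suffices to bound~$b_k$ when $a_{k+1} - a_k \le M$.

In that case $(x,2^{-k},a_k)$ is $M$-good.
Apply Lemma~\ref{l:closing} with $t = \delta/L$ to obtain~$K$, $l$ and~$p$.
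By Lemma~\ref{l:normal} we have $p \in B(x,t2^{-k}) \subset W_{a_k}$.
Using~\eqref{e:distortion}, the positivity of~$\varphi$ and the definition of~$\alpha_\mu$, we get
$$ S_{a_k}\varphi(x) - C_1 \le S_l\varphi(p) \le \alpha \ln |(f^l)'(p)| \le \alpha \ln (K2^k). $$
This proves~\eqref{e:birkhoff}.

\partn{4}
Let~$q$ be a large integer, to be fixed below, and let $k \ge 0$.
Let~$n$ be the least integer such that $B_{k+q} \not\subset W_n$.
Since $f^{a_{k+q}}(B_{k+q}) \supset J$, we have $n \le a_{k+q}$.
Let~$V$ be the component of $W_n \cap B_k$ containing~$x$, and put $y = f^n(x)$ and $c_0 := \frac12 e^{-\Phi m(\delta/2)}$.
We claim that
\begin{equation}\label{e:definite}
\mu(f^n(V)) \ge c_0.
\end{equation}

Suppose not.
By~\eqref{e:rough}, the compact set $F := \bigl(J \cap \overline{B(y,\delta/2)}\bigr) \setminus f^n(V)$ then has measure at least~$c_0$.
Let~$G$ be the Green function of $B(y,\delta)$ and put
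$$ U(z) := \int_F G(z,w) \, d\mu(w). $$
We have $G(z,w) \le \ln(4/\dist(z,w))$, and $G(y,w) \ge \ln 2$ for $w \in F$.
Hence $0 \le U \le C_0$ by Lemma~\ref{l:mass}, and $U(y) \ge c_0 \ln 2$.
The function $U \circ f^n$ is harmonic on~$V$.
It tends to~$0$ at each point of $\partial V \cap B_k$, because such a point lies in~$\partial W_n$.

The set $\CC \setminus W_n$ is connected, meets~$B_{k+q}$ and contains the antipode of~$x$.
By Beurling's projection theorem~\cite[Chapter~III]{GM}, the harmonic measure of $\partial V \cap \partial B_k$ in~$V$, seen from~$x$, is at most $2 \cdot 2^{-q/2}$.
Therefore $c_0 \ln 2 \le 2C_0 2^{-q/2}$.
We fix~$q$ so that this is false, and~\eqref{e:definite} follows.

By~\eqref{e:counting} we get $\mu_n(V) \ge c_0$.
Using~\eqref{e:distortion}, $n \le a_{k+q}$ and~\eqref{e:birkhoff}, we conclude that
$$ \mu(B_k) \ge \mu(V) \ge c_0 e^{-C_1} e^{-S_n\varphi(x)} \ge c_0 e^{-C_1-C_2} 2^{-\alpha(k+q)}. $$
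This is the required bound for dyadic radii, and the general case follows.
\end{proof}

\section{Semi-hyperbolicity}
In this section we prove part~1 of Theorem~\ref{t:pointwise} and the Corollary.
Fix $x \in J$ and put $a_{-1} := 0$ and $\Delta_k := a_k - a_{k-1}$.
We will show that semi-hyperbolicity at~$x$ and doubling at~$x$ are each equivalent to the boundedness of~$(\Delta_k)$.
For a general map the distortion of the Jacobian need not be bounded, so we first estimate it in terms of this same sequence.

Put $\omega_0 := \omega(\pi)$ and $\omega_i := \omega(2L2^{-i})$ for $i \ge 1$.
Define
$$ \Omega_s := \sum_{i \ge s} \omega_i, \qquad \Omega := \Omega_0, \qquad E_k := \sum_{j=0}^k \omega_{k-j} \Delta_j. $$
By the Dini condition, $\Omega < \infty$ and $\Omega_s \to 0$.
If $j < k$ and $a_{j-1} \le n < a_j$, then Lemma~\ref{l:normal} gives $\diam f^n(B_k) \le 2L2^{j-k}$.
It follows that the oscillation of $S_{a_k}\varphi$ on $B_k \cap J$ is at most~$E_k$.
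So Lemma~\ref{l:mass} gives, for $l \ge k \ge 0$,
\begin{align}
\mu(B_k) & \ge \exp\left( -S_{a_k}\varphi(x) - E_k \right), \label{e:lower} \\
\mu(B_{l+1}) & \le C_0 \exp\left( -S_{a_k}\varphi(x) + E_k - \varepsilon(a_l - a_k) \right). \label{e:upper}
\end{align}

\begin{proof}[Proof of part~1 of Theorem~\ref{t:pointwise}]
\partn{1}
Suppose $\Delta_k \le M$ for all~$k$.
Given $n \ge 0$, choose $k \ge 0$ with $a_{k-1} \le n < a_k$.
Then $(x,2^{-k},n)$ is $2M$-good.
By part~1 of Lemma~\ref{l:degree}, $f$ is semi-hyperbolic at~$x$.
Conversely, suppose $\deg_\delta(f^n,x) \le D$ for all~$n$.
Part~2 of the same lemma, with $r = 2^{-k}$ and $n = a_k$, bounds~$\Delta_{k+1}$ in terms of~$\delta$ and~$D$.
Also $\Delta_0 \le m(1)$.

\partn{2}
If $\Delta_k \le M$ for all~$k$, then $E_k \le \Omega M$.
By~\eqref{e:upper} with $l = k$ and~\eqref{e:lower} with~$k+2$ in place of~$k$,
$$ \mu(B_{k+1}) \le C_0 e^{2M(\Omega + \Phi)} \mu(B_{k+2}). $$
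So~$\mu$ is doubling at~$x$, with a constant that depends only on~$M$.

\partn{3}
Suppose now that~$\mu$ is doubling at~$x$, say $\mu(B_k) \le K\mu(B_{k+1})$ for all~$k$.
Then $\mu(B_k) \le K^{l+1-k}\mu(B_{l+1})$.
Comparing with~\eqref{e:lower} and~\eqref{e:upper}, we find~$H$ such that
\begin{equation}\label{e:gronwall}
a_l - a_k \le H(l - k + E_k) \quad \text{for all } l > k \ge 0.
\end{equation}
We use an average over~$A$ consecutive scales to absorb the term~$E_k$.
Let $k \ge A \ge 1$ be integers and put $T_k := \max_{j \le k} \Delta_j$.
For each~$i$ with $k - A < i \le k$, inequality~\eqref{e:gronwall} gives
$$ \Delta_{k+1} \le a_{k+1} - a_i \le H(A + E_i). $$
In the definition of~$E_i$, separate the terms with $j > k - A$ from the others.
This yields
$$ \sum_{i=k-A+1}^k E_i \le \Omega (a_k - a_{k-A}) + T_k \sum_{s=1}^A \Omega_s. $$
By~\eqref{e:gronwall} again, $a_k - a_{k-A} \le H(A + \Omega T_k)$.
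Averaging over~$i$, we obtain
$$ \Delta_{k+1} \le HA + H^2\Omega + \frac{H}{A} \left( H\Omega^2 + \sum_{s=1}^A \Omega_s \right) T_k. $$
Since $\Omega_s \to 0$, we can fix~$A$ so that the coefficient of~$T_k$ is at most~$1/2$.
By induction, $T_k \le \max \{ T_A, 2(HA + H^2\Omega) \}$ for all~$k$.
So~$(\Delta_k)$ is bounded, and the proof is complete.
\end{proof}

\begin{proof}[Proof of the Corollary]
The implication $1 \Rightarrow 2$ holds because the constants in parts~1 and~2 of the previous proof do not depend on~$x$.
Clearly~2 implies~3 and~6.

\partn{$3 \Rightarrow 1$}
A rational map with no parabolic cycle and no recurrent critical point in~$J$ is semi-hyperbolic, see~\cite{CJY} and~\cite[Theorem~1.1]{Yin}.
So it is enough to show that~$\mu$ is not doubling at a point of either kind.

At a parabolic periodic point~$p$, some iterate has the form $z + O(z^2)$ in a local coordinate.
Hence $N(p,r) \ge c/r$ for some $c > 0$ and all small~$r$, and~$(\Delta_k)$ is unbounded at~$p$.

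Let $v \in J$ be a recurrent critical point, let $\delta \in (0,1]$, and put $V_0 = B(v,\delta/2)$.
Inductively choose $n_i \ge 1$ with $f^{n_i}(v) \in V_i$, and let~$V_{i+1}$ be the pull-back of~$V_i$ by~$f^{n_i}$ containing~$v$.
For $n = n_0 + \dots + n_{i-1}$, the map $f^n : V_i \to V_0$ has degree at least~$2^i$, and $V_0 \subset B(f^n(v),\delta)$.
Thus $\deg_\delta(f^n,v) \ge 2^i$.
So~$f$ is not semi-hyperbolic at~$v$, and Theorem~\ref{t:pointwise} applies.

\partn{$6 \Rightarrow 5$}
Let~$\nu$ be the measure in~6.
By Besicovitch's differentiation theorem, there is a set of positive $\mu$-measure on which $\mu(B(x,r))/\nu(B(x,r))$ has a finite positive limit as $r \to 0$.
At these points~$\mu$ is doubling.

\partn{$5 \Rightarrow 4$}
Let~$U$ be an open set meeting~$J$, so $\mu(U) > 0$.
Let~$X$ be the closed set of points of~$J$ whose forward orbit avoids~$U$.
Suppose~$\mu$ is doubling at $x \in X$, so that~$(E_k)$ is bounded.
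By~\eqref{e:counting} we have $\mu_{a_k}(B_k \setminus X) \ge \mu(U)$.
Together with~\eqref{e:upper}, this gives
$$ \mu(B_k \setminus X) \ge \mu(U) e^{-S_{a_k}\varphi(x) - E_k} \ge C_0^{-1} e^{-2E_k} \mu(U) \mu(B_{k+1}). $$
As~$\mu$ is doubling at~$x$, the point~$x$ is not a density point of~$X$ for~$\mu$.
So the points of~$X$ at which~$\mu$ is doubling form a null set.
Letting~$U$ run over a countable base, we see that almost every point at which~$\mu$ is doubling has a dense orbit.

\partn{$4 \Rightarrow 1$}
Let~$x$ be as in~4.
By Theorem~\ref{t:pointwise} there are~$\delta$ and~$D$ such that
$$ \deg_\delta(f^n,f^j(x)) \le \deg_\delta(f^{n+j},x) \le D \quad \text{for all } n, j \ge 0. $$
Given $y \in J$ and~$n$, the pull-back of $B(f^n(y),\delta/2)$ containing~$y$ contains some~$f^j(x)$.
Then $B(f^n(y),\delta/2) \subset B(f^{n+j}(x),\delta)$, so $\deg_{\delta/2}(f^n,y) \le D$.
\end{proof}

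\begin{rema}\label{r:hypotheses}
The Julia set of $(3z^2+1)/(z^2+3)$ is the unit circle.
Normalized arc length is doubling, and its Jacobian $16/|z^2+3|^2$ is real analytic and at least~$1$.
But $z = 1$ is a parabolic fixed point.
So the condition $\varphi > 0$ cannot be relaxed to $\varphi \ge 0$.

Next, let~$\omega$ be a concave modulus of continuity with $\sum_i \omega(2^{-i}) = \infty$.
Identify~$z^2$ on its Julia set with $t \mapsto 2t$ on~$\R/\Z$.
Put $\psi(t) = \kappa\,\omega(\dist(t,[-1/2,0]))$, with $\kappa > 0$ so small that $\max \psi < \ln 2$.
By the Schauder--Tychonoff theorem, the dual of the transfer operator of~$\psi$ has an eigenmeasure~$\mu$, and its eigenvalue satisfies $\lambda \ge 2$.
The Jacobian of~$\mu$ is $\lambda e^{-\psi} > 1$, and for some $c, c' > 0$ and all $n \ge 3$,
$$ \mu([-2^{-n},0]) = c\lambda^{-n}, \qquad \mu([2^{-n-1},2^{-n}]) \ge c'\lambda^{-n} \exp \Bigl( \kappa \sum_{i=4}^{n+1} \omega(2^{-i}) \Bigr). $$
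So~$\mu$ is not doubling on~$J$, although~$z^2$ is hyperbolic.
\end{rema}

\section{Multipliers and covering time}
We finish with Theorem~\ref{t:multipliers} and an example showing its sharpness.
For $\mu = \rho_f$, the inequalities~\eqref{e:rough} read
\begin{equation}\label{e:mme}
\rho_f(B(y,s)) \ge d^{-N(y,s)}, \qquad \rho_f(B(y,s/2)) \le C_0 d^{-N(y,s)}.
\end{equation}
The idea is that if a ball has not covered~$J$ at time~$n$, then removing a boundary layer of width about~$\sigma_n$ delays the covering further.
When the total width of these layers is less than the radius, what remains has measure zero.

\begin{proof}[Proof of Theorem~\ref{t:multipliers}]
Let~$Q$ be such that every subset of a ball of radius $s \le 1$ is covered by~$Q$ balls of radius~$s/4$ centered in that subset.
Fix an integer~$M$ with $QC_0 \le d^{M-3}$, and take~$K$ from Lemma~\ref{l:closing} for this~$M$ and $t = 1/2$.
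By that lemma, an $M$-good triple $(y,s,n)$ with $n \ge 1$ has $s \le K\sigma_n$.
Together with~\eqref{e:mme}, this shows that for $y \in J$,
\begin{equation}\label{e:gain}
K\sigma_n < s \le 1 \ \text{ and } \ N(y,s) \ge n \quad \Longrightarrow \quad \rho_f(B(y,s/4)) \le C_0 d^{-n-M}.
\end{equation}

Take $C \ge 12K$ with $C\sigma_{m(1)} > \pi$.
Let $x$, $n$ and~$r$ be as in the theorem.
By~\eqref{e:mme} it suffices to prove $N(x,r) \le n$.
If $n < m(1)$, then $B(x,r) = \CC$.
If $n \ge m(1)$ and $r > 1$, the inequality is clear.
So assume $r \le 1$ and, for a contradiction, $N(x,r) > n$.

Define
$$ n_i := n + 3i, \qquad t_0 := 2K\sigma_n, \qquad t_{i+1} := \max \{ t_i/2, 2K\sigma_{n_{i+1}} \}. $$
Since~$(\sigma_k)$ is non-increasing, so is~$(t_i)$.
Moreover
$$ 2^{-i}t_0 \le t_i \le 2K \sum_{l=0}^i 2^{l-i}\sigma_{n_l}, \qquad \text{so} \qquad \sum_{i \ge 0} t_i \le 4K \sum_{k \ge n} \sigma_k \le r/3. $$
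Put $s_0 := r - t_0$ and $s_{i+1} := s_i - t_i$.
Then $s_i \ge r/3$ for all~$i$.
We prove by induction that
\begin{equation}\label{e:layers}
N(y,t_i) \ge n_i \quad \text{for all } y \in J \cap B(x,s_i).
\end{equation}
For $i = 0$ this holds because $B(y,t_0) \subset B(x,r)$.
Assume it for~$i$, and let $y \in J \cap B(x,s_{i+1})$.
The set $J \cap B(y,t_i)$ lies in $B(x,s_i)$.
Cover it by~$Q$ balls of radius~$t_i/4$ centered in it, and apply~\eqref{e:gain} to each.
We get
$$ \rho_f(B(y,t_{i+1})) \le \rho_f(B(y,t_i)) \le QC_0 d^{-n_i-M} \le d^{-n_{i+1}}. $$
By~\eqref{e:mme}, $N(y,t_{i+1}) \ge n_{i+1}$.
This proves~\eqref{e:layers}.

Finally, cover $J \cap B(x,r/3)$ by $O(t_i^{-2}) = O(4^i)$ balls of radius~$t_i/2$ centered in it.
By~\eqref{e:layers} and~\eqref{e:mme}, each has measure at most $C_0 d^{-n_i} \le C_0 8^{-i}$.
Letting $i \to \infty$ gives $\rho_f(B(x,r/3)) = 0$, which contradicts~\eqref{e:mme}.
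\end{proof}

\begin{rema}\label{r:parabolic}
Let $f(z) = z - 1/z$, whose Julia set is $\R \cup \{\infty\}$.
In this remark derivatives are Euclidean, so $f'(z) = 1 + z^{-2}$.
For real~$z$ outside $I = [-1,1]$ we have
\begin{equation}\label{e:boole}
z^2 - 2 \le f(z)^2 \le z^2 - 1.
\end{equation}
So every repelling cycle meets~$I$ and splits into blocks $z_0, \dots, z_{\ell-1}$, where~$z_0$ and~$z_\ell$ are consecutive visits to~$I$.
By~\eqref{e:boole} we have $z_0^{-2} \ge z_1^2 \ge \ell - 1$, and $z_{\ell-i}^2 \le 2i+1$ for $0 < i < \ell$.
The derivative along a block is therefore at least~$2$, and at least
$$ \ell \prod_{i=1}^{\ell-1} \Bigl( 1 + \frac{1}{2i+1} \Bigr) \ge c\,\ell^{3/2} $$
for a constant $c > 0$.
A closed orbit of length~$k$ with~$j$ blocks thus has multiplier at least $2^{j-1}c(k/j)^{3/2} \ge c'k^{3/2}$.
Hence $\sum_{k \ge n} \sigma_k = O(n^{-1/2})$, and Theorem~\ref{t:multipliers} gives $\rho_f(B(x,r)) \ge \exp(-C'r^{-2})$ for small~$r$.

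On the other hand, the first inequality in~\eqref{e:boole} shows that $N(\infty,r)$ is at least a constant times~$r^{-2}$.
By~\eqref{e:mme}, $\rho_f(B(\infty,r)) \le \exp(-c''r^{-2})$ for some $c'' > 0$ and all small~$r$.
So for this map the sum in Theorem~\ref{t:multipliers} cannot be replaced by any sequence of smaller order.
\end{rema}

\end{document}
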